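# A short proof that relative low energy spaces are complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta proved that $I_\psi(u,v)=\int_X\psi(u-v)(\theta_u^n+\theta_v^n)$ is a complete quasi-metric on the relative low energy space $\mathcal E_\psi(X,\theta,\phi)$. We give a short proof. Up to a factor 2, $I_\psi$ is a sum of two one-sided integrals. The quasi-triangle inequality follows by integrating one pointwise inequality. For a Cauchy sequence and its $L^1$ limit, one of the two integrals tends to zero by Fatou's lemma and the other by dominated convergence. The proof lowers the quasi-triangle constant from $8\cdot3^{n+1}$ to $4e(n+1)$ and works for all doubling weights.

## 1. The theorem and its history

Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n\ge1$. Let $\theta$ be a smooth closed real $(1,1)$-form whose class is big. For $u\in\mathrm{PSH}(X,\theta)$, write $\mu_u=\theta_u^n$ for the non-pluripolar Monge–Ampère measure. The symbol $L^1$ means $L^1(\omega^n)$.

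Fix a model potential $\phi$ with $V:=\mu_\phi(X)>0$, and set
$$\mathcal P=\{u\in\mathrm{PSH}(X,\theta):u\le\phi+C\text{ for some }C\},\qquad \mathcal E=\{u\in\mathcal P:\mu_u(X)=V\}.$$
"Model" means that $\phi=\sup\{u\in\mathcal P:u\le0\}$. Hence
$$u\le\phi+\sup_Xu\qquad(u\in\mathcal P).\tag{1}$$

A *weight* is an even, continuous, unbounded function $\psi:\mathbb R\to[0,\infty)$ that is nondecreasing on $[0,\infty)$ and vanishes exactly at $0$. It is a *low energy* weight if it is concave on $[0,\infty)$. It is *doubling* if $\psi(2t)\le C\psi(t)$ for some $C$ and all $t$. Low energy weights are doubling. Set
$$\mathcal E_\psi=\Big\{u\in\mathcal E:\int_X\psi(u-\phi)\,d\mu_u<\infty\Big\},\qquad I(u,v)=\int_X\psi(u-v)\,d(\mu_u+\mu_v).$$

**Theorem.** *Let $\psi$ be a low energy weight.*

*(a) $I$ is a quasi-metric on $\mathcal E_\psi$. That is, it is finite and symmetric, it vanishes exactly on the diagonal, and*
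$$I(u,v)\le K\big(I(u,w)+I(w,v)\big),\qquad K=4e(n+1).$$

*(b) Every $I$-Cauchy sequence in $\mathcal E_\psi$ has an $I$-limit in $\mathcal E_\psi$, and the topology defined by $I$ is completely metrizable.*

*The same holds for every doubling weight, with $K$ depending only on $n$ and the doubling constant.*

### Previous results

For low energy weights, with $K=8\cdot3^{n+1}$, this is the main theorem of Gupta [Gu, Theorem 1.1]. It answered a question of Darvas [Da2], who had treated the case of Kähler $\theta$ and $\phi=0$ using geodesics. Gupta's quasi-triangle inequality adapts an argument of Guedj–Lu–Zeriahi [GLZ], and he reports that Vu obtained the inequality independently. Complete metrics for convex weights are constructed, in various settings, in [Da1, DDL2, Tr, Xi]. Åhag–Czyż [AC] proved a local analogue for power weights.

The simplest proof I know in full generality is Gupta's. It extracts a rapidly Cauchy subsequence, controls its finite maxima by a Pythagorean identity, and takes an increasing limit followed by a decreasing one. It requires:

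- continuity of $I$ along monotone sequences [Gu, Proposition 4.2], proved using quasi-continuity, Lu's comparison of capacities [Lu], and an auxiliary weight;
- stability of $\mathcal E_\psi$ under limits [Gu, Lemma 2.7], proved using the fundamental inequality and semicontinuity of non-pluripolar products under convergence in capacity;
- separate lemmas on integrability, decreasing Cauchy sequences, and uniform upper bounds [Gu, Lemmas 2.3, 4.3, 4.4].

### What is new

The proof below uses none of these intermediate results. Its new feature is that **every limit under an integral sign is taken against a fixed measure**. It therefore needs no convergence theorem for Monge–Ampère measures and no capacity. A single inequality (Lemma 2) gives the quasi-triangle inequality, the finiteness of $I$, and the full mass and finite energy of the limit. The better constant and the larger class of weights are by-products.

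Three ingredients are classical, and I include their proofs: the comparison principle (Lemma 1), its application to a convex combination of potentials (as in [GLZ, Gu]), and a lemma of Cegrell (Lemma 3).

The Theorem is proved in Sections 3 and 4. Section 5 is a supplement that recovers Gupta's further results on the topology.

## 2. Background

We use the following standard facts. All of them also underlie the proof in [Gu].

**(F1) Non-pluripolar products** [BEGZ, §1]. The measure $\mu_u$ is finite, vanishes on pluripolar sets, and is unchanged when a constant is added to $u$. On $\{u>v\}$ we have $\mu_{\max(u,v)}=\mu_u$. The product is multilinear. In particular, if $T,S$ are closed positive $(1,1)$-currents with $T\ge\lambda S$ and $\lambda>0$, then $\langle T^n\rangle\ge\lambda^n\langle S^n\rangle$.

**(F2) Monotonicity of mass** [WN]. If $u,v$ are $\theta$-psh and $u\le v+C$, then $\mu_u(X)\le\mu_v(X)$.

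**(F3) Domination principle** [DDL1, Proposition 3.11]. If $u,v\in\mathcal E$ and $\mu_u(u<v)=0$, then $u\ge v$. We use this only to see that $I(u,v)=0$ implies $u=v$.

**(F4) Compactness and negligible sets** [BT, GZ2]. Let $\eta$ be a smooth closed real $(1,1)$-form. The set $\{u\in\mathrm{PSH}(X,\eta):\sup_Xu=0\}$ is compact in $L^1$. If $u_j,u$ are $\eta$-psh and $u_j\to u$ in $L^1$, then the $u_j$ are uniformly bounded above, and $\limsup_ju_j=u$ outside a pluripolar set.

**(F5) Metrization** [PS]. For any quasi-metric $I$ on a set, there are a metric $d$ and constants $p,C>0$ with $d\le I^p\le Cd$.

All our measures vanish on pluripolar sets, so we ignore the points where a potential equals $-\infty$.

Put $\chi(t)=\psi(\max(t,0))$. This function is continuous and nondecreasing, and $\psi(t)=\chi(t)+\chi(-t)$. There is a constant $L$ such that
$$\chi(a+b)\le\chi\big((n+1)(a+b)\big)\le L\big(\chi(a)+\chi(b)\big)\qquad(a,b\in\mathbb R).\tag{2}$$
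For a low energy weight $\chi$ is subadditive, so we may take $L=n+1$. For a doubling weight, use $a+b\le2\max(a,b)$ and iterate the doubling inequality. We prove the Theorem with $K=4eL$.

We work with the one-sided integral
$$D(u,v)=\int_X\chi(v-u)\,d\mu_u\in[0,\infty]\qquad(u,v\in\mathcal P).$$
It is nondecreasing in $v$, and clearly
$$D(w,\max(u,v))\le D(w,u)+D(w,v).\tag{3}$$

## 3. The quasi-metric

**Lemma 1** (comparison principle). *If $w\in\mathcal E$ and $h\in\mathcal P$, then*
$$\int_X\chi(h-w)\,d\mu_h\le D(w,h).$$

*Proof.* Let $s>0$. By (F2), the measure of $\max(h,w+s)$ has mass $V$. By (F1), it equals $\mu_h$ on $\{h>w+s\}$ and $\mu_w$ on $\{h<w+s\}$. Hence
$$\mu_h(h-w>s)\le V-\mu_w(h-w<s)=\mu_w(h-w\ge s).$$
Integrate in $s$ against the Stieltjes measure $d\chi$, which has no atoms, and apply Tonelli's theorem. ∎

Let $u,v\in\mathcal E$. Writing $\psi(u-v)=\chi(u-v)+\chi(v-u)$ splits $I(u,v)$ into four integrals. Two of them are $D(u,v)$ and $D(v,u)$, and Lemma 1 bounds the other two by these. Thus
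$$D(u,v)+D(v,u)\le I(u,v)\le2\big(D(u,v)+D(v,u)\big).\tag{4}$$

**Lemma 2.** *For $u,v,w\in\mathcal E$,*
$$D(u,v)\le L\,D(u,w)+eL\,D(w,\max(u,v)).$$

*Proof.* Let $h=(nu+v)/(n+1)\in\mathcal P$. Since $v-u=(n+1)\big((w-u)+(h-w)\big)$, inequality (2) gives
$$\chi(v-u)\le L\chi(w-u)+L\chi(h-w).$$
Integrate against $\mu_u$. By (F1), $\mu_u\le(1+1/n)^n\mu_h\le e\mu_h$. Therefore, by Lemma 1,
$$D(u,v)\le L\,D(u,w)+eL\int_X\chi(h-w)\,d\mu_h\le L\,D(u,w)+eL\,D(w,h).$$
Finally, $h\le\max(u,v)$. ∎

**Proof of (a).** Apply Lemma 2 to both $D(u,v)$ and $D(v,u)$, and use (3) and (4). For all $u,v,w\in\mathcal E$ we obtain
$$\begin{aligned}I(u,v)&\le2L\big(D(u,w)+D(v,w)\big)+4eL\big(D(w,u)+D(w,v)\big)\\&\le4eL\big(I(u,w)+I(w,v)\big).\end{aligned}\tag{5}$$

For $u\in\mathcal E$, the function $u-\phi$ is bounded above, so $D(\phi,u)<\infty$. Moreover,
$$D(u,\phi)\le\int_X\psi(u-\phi)\,d\mu_u\le I(u,\phi).$$
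With (4), this shows that for $u\in\mathcal E$,
$$u\in\mathcal E_\psi\iff D(u,\phi)<\infty\iff I(u,\phi)<\infty.\tag{6}$$
Taking $w=\phi$ in (5) now shows that $I$ is finite on $\mathcal E_\psi\times\mathcal E_\psi$.

Symmetry and $I(u,u)=0$ are clear. If $I(u,v)=0$, then $\mu_u(u<v)=\mu_v(v<u)=0$, so $u=v$ by (F3). ∎

## 4. Completeness

The next lemma and its method of proof go back to Cegrell [Ce, Lemma 5.2]; see also [GZ1, Be].

**Lemma 3.** *Let $\nu$ be a finite positive Borel measure that vanishes on pluripolar sets. If $v_j,v\le0$ are $\theta$-psh and $v_j\to v$ in $L^1$, then a subsequence converges to $v$ $\nu$-almost everywhere.*

*Proof.* Choose $A>0$ with $\theta\le A\omega$. The functions $f_j=e^{v_j}$ and $f=e^v$ take values in $[0,1]$. On $(-\infty,0]$ the exponential is convex with derivative in $[0,1]$. Hence $f_j$ and $f$ are $A\omega$-psh, and $f_j\to f$ in $L^1$.

Pass to a subsequence such that $f_j$ converges weakly in $L^2(\nu)$ to some $g$. By Mazur's lemma there are finite convex combinations $g_j$ of $\{f_k:k\ge j\}$ with $\|g_j-g\|_{L^2(\nu)}\le2^{-j}$. Then $g_j\to g$ $\nu$-a.e. The $g_j$ are also $A\omega$-psh and tend to $f$ in $L^1$, so (F4) gives $g=f$ $\nu$-a.e. In particular, $\int(f_j-f)\,d\nu\to0$.

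By (F4) again, $(f_j-f)_+\to0$ $\nu$-a.e. Bounded convergence gives
$$\int_X|f_j-f|\,d\nu=2\int_X(f_j-f)_+\,d\nu-\int_X(f_j-f)\,d\nu\longrightarrow0.$$
Extract a $\nu$-a.e. convergent subsequence and take logarithms. ∎

**Lemma 4.** *Let $u_j,u\in\mathcal P$ with $u_j\to u$ in $L^1$. If $w\in\mathcal E_\psi$ and $w\ge u$, then $D(w,u_j)\to0$.*

*Proof.* By (F4), $\chi(u_j-w)\to0$ outside a pluripolar set. By (F4) and (1), $u_j\le\phi+C$ with $C$ independent of $j$. So (2) gives
$$\chi(u_j-w)\le L\chi(C)+L\chi(\phi-w),$$
and the right side is $\mu_w$-integrable. Apply dominated convergence. ∎

**Proof of (b).** Let $(u_j)$ be an $I$-Cauchy sequence in $\mathcal E_\psi$. By (a), $M:=\sup_jI(u_j,\phi)$ is finite, and it suffices to find an $I$-convergent subsequence.

*Step 1: a candidate limit.* Put $c_j=\sup_Xu_j$ and
$$\nu=\mu_\phi+\sum_{j\ge1}2^{-j}\mu_{u_j}.$$
This measure is finite and vanishes on pluripolar sets. By (F4) and Lemma 3, we may pass to a subsequence such that $u_j-c_j$ converges to a $\theta$-psh function $v$, both in $L^1$ and $\nu$-a.e. We may also assume that $c_j\to c\in[-\infty,\infty]$.

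If $c=\pm\infty$, then $\psi(u_j-\phi)\to\infty$ $\mu_\phi$-a.e. This contradicts Fatou's lemma, since $V>0$ and $\int\psi(u_j-\phi)\,d\mu_\phi\le M$. So $c$ is finite, and $u_j\to u:=v+c$ in $L^1$ and $\nu$-a.e. By (1), $u\le\phi+c$, so $u\in\mathcal P$.

*Step 2: $D(u_j,u)\to0$.* For each fixed $j$, we have $u_k\to u$ $\mu_{u_j}$-a.e. as $k\to\infty$. Fatou's lemma gives
$$D(u_j,u)\le\liminf_{k\to\infty}D(u_j,u_k)\le\sup_{k\ge j}I(u_j,u_k).$$
The right side tends to $0$ as $j\to\infty$.

*Step 3: $u\in\mathcal E_\psi$.* Fix $t>0$ and let $u^t=\max(u,\phi-t)$. Since $u^t-\phi$ is bounded, $u^t\in\mathcal E_\psi$ by (F2). Note that $\max(u^t,\phi)=\max(u,\phi)$. Lemma 2, applied to $u^t,\phi,u_j$, and (3) give
$$D(u^t,\phi)\le L\,D(u^t,u_j)+eL\,D(u_j,u)+eLM.$$
As $j\to\infty$, the first term on the right tends to $0$ by Lemma 4, and the second by Step 2. Hence $D(u^t,\phi)\le eLM$.

The measure $\mu_{u^t}$ has mass $V$ and equals $\mu_u$ on $\{u>\phi-t\}$. So the last inequality reads
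$$\int_{\{u>\phi-t\}}\chi(\phi-u)\,d\mu_u+\psi(t)\big(V-\mu_u(u>\phi-t)\big)\le eLM.$$
Both terms on the left are nonnegative. Let $t\to\infty$. Since $\psi(t)\to\infty$, the second term forces $\mu_u(X)=V$. The first gives $D(u,\phi)\le eLM$. By (6), $u\in\mathcal E_\psi$.

*Step 4: conclusion.* Lemma 4 now applies with $w=u$ and gives $D(u,u_j)\to0$. By (4) and Step 2,
$$I(u_j,u)\le2D(u_j,u)+2D(u,u_j)\longrightarrow0.$$
Thus $I$ is complete. The metric $d$ of (F5) defines the same topology and the same Cauchy sequences as $I$, so it is a complete metric for this topology. ∎

## 5. Supplement: the topology

We now recover [Gu, Theorem 1.2], whose original proof uses rooftop envelopes and solutions of Monge–Ampère equations. Do and Vu [DV] give a quantitative version by other methods.

**Corollary.** *Let $u_j,u\in\mathcal E_\psi$. Then $I(u_j,u)\to0$ if and only if $u_j\to u$ in $L^1$ and $D(u_j,u)\to0$. In that case $u_j\to u$ in capacity, and $\mu_{u_j}\to\mu_u$ weakly.*

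Here $\mathrm{Cap}(B)$ is the supremum of $\int_B(\omega+dd^c\varphi)^n$ over $\omega$-psh functions $\varphi$ with $-1\le\varphi\le0$. Convergence in capacity means that $\mathrm{Cap}(|u_j-u|>\delta)\to0$ for every $\delta>0$. Only the last sentence of the Corollary needs further input:

1. For quasi-psh $\rho$, $\mathrm{Cap}(\rho<-s)\to0$ as $s\to\infty$. If $\theta$-psh functions $u_j$ converge to $u$ in $L^1$, then $\mathrm{Cap}(u_j>u+\delta)\to0$ for every $\delta>0$. This holds because $(\sup_{k\ge j}u_k)^*$ decreases to $u$, hence converges in capacity [GZ2].
2. If $\mu_u(X)>0$, there are $a>0$ and a $\theta$-psh function $\rho\le u$ with $\theta+dd^c\rho\ge a\omega$. See [DX, §3]; this is a consequence of [DDL3, Lemma 4.3].
3. If $u_j\to u$ in capacity and $\mu_{u_j}(X)=\mu_u(X)$ for all $j$, then $\mu_{u_j}\to\mu_u$ weakly [DDL1, Theorem 2.3].

*Proof.* The "if" direction follows from Lemma 4 and (4). Conversely, suppose $I(u_j,u)\to0$. Then $D(u_j,u)\to0$. By the proof of (b), each subsequence has a further subsequence that converges to some $u'\in\mathcal E_\psi$ both in $L^1$ and for $I$. By (a), $u'=u$. Hence $u_j\to u$ in $L^1$.

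By items 1 and 3, it remains to show that $\mathrm{Cap}(u_j<u-2\delta)\to0$ for each $\delta>0$. Take $\rho$ and $a$ from item 2. For $0<\varepsilon<1$ and $\omega$-psh $\varphi$ with $-1\le\varphi\le0$, put
$$h=(1-\varepsilon)u+\varepsilon(\rho+a\varphi),\qquad B_\varepsilon=\{\rho<\sup_Xu+a-\delta/\varepsilon\}.$$
Then $h\in\mathcal P$ and $h\le u$. Outside $B_\varepsilon$ we have $h\ge u-\delta$. By (F1), $\mu_h\ge(\varepsilon a)^n(\omega+dd^c\varphi)^n$. Lemma 1 therefore gives
$$\psi(\delta)(\varepsilon a)^n\int_{\{u_j<u-2\delta\}\setminus B_\varepsilon}(\omega+dd^c\varphi)^n\le\int_X\chi(h-u_j)\,d\mu_h\le D(u_j,h)\le D(u_j,u).$$
Taking the supremum over $\varphi$, we get
$$\mathrm{Cap}(u_j<u-2\delta)\le\mathrm{Cap}(B_\varepsilon)+\frac{D(u_j,u)}{\psi(\delta)(\varepsilon a)^n}.$$
Let $j\to\infty$ and then $\varepsilon\to0$. ∎

In particular, suppose that $u_j,u\in\mathcal E_\psi$, that $u_j\to u$ in $L^1$, and that $u_j\ge u-\varepsilon_j$ for constants $\varepsilon_j\to0$. Then $D(u_j,u)\le V\psi(\varepsilon_j)\to0$, so $I(u_j,u)\to0$. This contains [Gu, Lemma 6.1], from which Gupta derives his application to the Kähler–Ricci flow.
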